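\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title[Monogenic abelian fields of odd degree]{On abelian fields of odd degree that have a power integral basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an abelian number field of odd degree $n>3$. We show that if $n$ avoids an explicit set of density zero, which is always the case if $n$ is squarefree, then $K$ has a power integral basis if and only if it is the maximal real subfield of a cyclotomic field. This solves Hasse's problem for the abelian fields of these degrees, and extends a theorem proved by M.-N.~Gras for prime degrees. As an application we determine, for the same $n$, the imaginary abelian fields of degree $2n$ that have a power integral basis.
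\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with ring of integers $\OO_K$. We call $K$ \emph{monogenic} if $\OO_K=\Z[\alpha]$ for some $\alpha$. Hasse's problem asks for a characterization of the monogenic fields, and it is open even for abelian extensions of $\Q$ (see the survey \cite{Gaal}). The standard abelian examples are the cyclotomic fields $\Q(\zeta_N)$ and the \emph{real cyclotomic fields} $\Q(\zeta_N)^+$, whose rings of integers are $\Z[\zeta_N]$ and $\Z[\zeta_N+\zeta_N^{-1}]$ respectively \cite[Theorem~2.6 and Proposition~2.16]{Washington}.

In 1986, M.-N.~Gras \cite{Gras:prime} proved that a cyclic field of prime degree at least $5$ is monogenic only if it is real cyclotomic. She also showed \cite{Gras:abelian} that there are only finitely many monogenic abelian fields of any given degree prime to $6$. The latter theorem does not identify these fields, and it does not cover degrees divisible by $3$.

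Our main result gives the complete list in almost all odd degrees. Let us call an odd integer $n$ \emph{exceptional} if it can be written as
\begin{equation}\label{eq:exceptional}
n=p^rm,\qquad\text{where $p\equiv 3 \pmod 4$ is prime, $r\geq 2$ and $(p-1)(m-1)<p^r$.}
\end{equation}

\begin{theorem}\label{th:main}
Let $n>3$ be odd and not exceptional. Then an abelian number field of degree $n$ is monogenic if and only if it is a real cyclotomic field.
\end{theorem}

The exceptional integers below $100$ are $9,27,45,49,81$, and there are only $O(x^{2/3})$ of them up to $x$ (see the end of Section~\ref{sec:ramification}). None of them is squarefree. A real cyclotomic field of odd degree greater than $1$ has prime power conductor, so we obtain in particular:

\begin{corollary}\label{cor:squarefree}
Let $n>3$ be odd and squarefree. The monogenic abelian fields of degree $n$ are $\Q(\zeta_{2n+1})^+$, if $2n+1$ is prime, and $\Q(\zeta_{p^2})^+$, if $n=p(p-1)/2$ for a prime $p$. There are no others.
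\end{corollary}

For instance, the only monogenic abelian field of degree $15$ is $\Q(\zeta_{31})^+$, and the only ones of degree $21$ are $\Q(\zeta_{43})^+$ and $\Q(\zeta_{49})^+$. We deduce Theorem~\ref{th:main} from the following statement, which also covers the exceptional degrees.

\begin{theorem}\label{th:structure}
Let $K$ be a monogenic abelian field of odd degree $n>3$ which is not real cyclotomic. Then there is a prime $p\equiv 3\pmod 4$ such that $n=p^rm$ with $r\geq2$ and $p\nmid m$, and one of the following holds:
\begin{enumerate}
\item[(a)] the Sylow $p$-subgroup of $\Gal(K/\Q)$ is not cyclic, and $(p-1)(m-1)<p^r$;
\item[(b)] $K$ is cyclic, $p$ is totally ramified in $K$, and $m=(p-1)/2$.
\end{enumerate}
\end{theorem}

In case (b) the conductor of $K$ is divisible by $p^{r+1}$. This gives a second classification, in which no odd degree $n>3$ is excluded.

\begin{corollary}\label{cor:cyclic}
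Let $K$ be a cyclic field of odd degree $n>3$ with cubefree conductor, for example a tamely ramified one. Then $K$ is monogenic if and only if it is real cyclotomic.
\end{corollary}

We have not been able to decide whether (a) or (b) ever occurs, so Hasse's problem remains partly open in the exceptional degrees. The method does not apply to real fields of even degree. We expect that at least case (a) is empty:

\begin{conjecture}
Every monogenic abelian field of odd degree is cyclic.
\end{conjecture}

Theorem~\ref{th:main} also leads to a classification of imaginary fields:

\begin{theorem}\label{th:imaginary}
Let $n>3$ be odd and not exceptional, and let $K$ be an imaginary abelian field of degree $2n$. Then $K$ is monogenic if and only if
\[
K=\Q(\zeta_N)\qquad\text{or}\qquad K=\Q(i,\zeta_N+\zeta_N^{-1}),
\]
where $N$ is a power of a prime $p\equiv3\pmod 4$.
\end{theorem}

\bigskip

Let us mention some further work on Hasse's problem. Gy\H{o}ry \cite{Gyory} proved that the monogenicity of any one given field can be decided effectively. There are infinitely many monogenic cyclic cubic fields, by Dummit and Kisilevsky \cite{DK}, so the assumption $n>3$ is necessary. In even degree, Motoda and Nakahara \cite{MN} studied the fields with elementary abelian Galois $2$-group. Shah and Nakahara \cite{SN} treated certain imaginary subfields of index $2$ in cyclotomic fields, including the second family in Theorem~\ref{th:imaginary}. The position in the complex plane of a generator of $\OO_K$ was investigated by Robertson \cite{Robertson} for prime cyclotomic fields, and by Ranieri \cite{Ranieri} for more general imaginary abelian fields.

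Our starting point is the method of Gras \cite{Gras:prime,Gras:abelian}. If $\OO_K=\Z[\alpha]$ and $k$ is prime to $n$, then $(\sigma^k\alpha-\alpha)/(\sigma\alpha-\alpha)$ is a unit for each automorphism $\sigma\neq1$. When $\sigma$ lies in the inertia group of a prime $q$, the norm of this unit can be computed modulo $q$, and this restricts $q$. We add a comparison between the units attached to automorphisms \emph{outside} an inertia group. Their norms are constant along its cosets, and in odd degree the resulting conditions at different primes are usually incompatible.

\bigskip

Section~\ref{sec:prelim} contains the facts about inertia groups and finite fields that we need. The units and the signs of their norms are studied in Section~\ref{sec:signs}. In Section~\ref{sec:ramification} we use them to restrict the ramification in $K$, and prove Theorems~\ref{th:main} and~\ref{th:structure}. Section~\ref{sec:imaginary} is devoted to Theorem~\ref{th:imaginary}.

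\section{Preliminaries}\label{sec:prelim}

If $q$ is a prime and $d\mid q-1$, we write $\mu_d$ for the subgroup of order $d$ of $\F_q^*$. The prime will be clear from the context. A coset of a subgroup is \emph{nontrivial} if it differs from the subgroup.

\subsection{Inertia groups}
Let $K/\Q$ be abelian of degree $n$ with Galois group $G$. All primes $\qq$ of $K$ above a rational prime $q$ have the same inertia group $I_q$. We use the following standard facts; see \cite[Chapters IV and XV]{Serre} for the last two.

\begin{enumerate}
\item[(I1)] The groups $I_q$ generate $G$, by Minkowski's theorem.
\item[(I2)] The group $I_q$ is isomorphic to the quotient of $\Z_q^*$ by the norms of the units of $K_\qq$. Hence, if $n$ is odd, then $2$ is unramified and every $I_q$ is cyclic.
\item[(I3)] There is a homomorphism $\theta_q\colon I_q\to\F_q^*$, whose kernel is the Sylow $q$-subgroup of $I_q$, such that
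\[
\sigma x/x\equiv\theta_q(\sigma)^{v_\qq(x)}\pmod \qq
\]
for all $\sigma\in I_q$, all $x\in K^*$ and all $\qq\mid q$.
\end{enumerate}

Here $\theta_q$ is the tame character. Its values lie in $\F_q$ and do not depend on $\qq$, because $\gamma(\sigma x/x)=\sigma(\gamma x)/\gamma x$ for all $\gamma\in G$. Note that $\theta_q$ is injective if $q\nmid n$.

\subsection{Roots of unity in prime fields}
The first lemma is the step on which the theorem of Gras \cite{Gras:prime} rests. We include a proof, as we need it for composite $n$.

\begin{lemma}\label{lem:gras}
Let $n>3$ be odd and let $q\equiv1\pmod n$ be prime. If $(1+\omega)^{2n}=1$ for all $\omega\in\mu_n\setminus\{1\}$, then $q=2n+1$.
\end{lemma}

\begin{proof}
Since $n$ is odd we have $q\geq 2n+1$. The remainder of $(1+X)^{2n}-1$ modulo $X^n-1$ is $\sum_{j=0}^{n-1}c_jX^j$, where $c_j=\binom{2n}{j}+\binom{2n}{n+j}$. It vanishes on $\mu_n\setminus\{1\}$, so all $c_j$ are equal in $\F_q$. Put $B=\binom{2n}{n}$. The equation $c_0=c_1$ reads $1+B=2n+Bn/(n+1)$, so $B=(n+1)(2n-1)$ and $c_0=2n^2+n$. Therefore
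\[
0=c_2-c_0=n(2n-1)+\frac{n(n-1)(2n-1)}{n+2}-(2n^2+n)=\frac{n(n-3)(2n+1)}{n+2}
\]
in $\F_q$, which forces $q=2n+1$.
\end{proof}

\begin{lemma}\label{lem:legendre}
Let $q=2e+1$ be prime, with $e>1$ odd, and put $F(x)=\leg{1+x}{q}$ for $x\in\mu_e$. Then $F$ is not constant. Moreover, if $h\mid e$ and $1<h<e$, then there is a nontrivial coset of $\mu_h$ in $\mu_e$ on which $F$ is not constant.
\end{lemma}

\begin{proof}
Let $h>1$ divide $e$ and let $\xi$ generate $\mu_h$. Since $F(x)=(1+x)^e$ in $\F_q$, we have $F(x)-F(\xi x)=\Delta(x)$ for $x\in\mu_e$, where
\[
\Delta(X)=\sum_{j=1}^{e-1}\binom ej(1-\xi^j)X^j .
\]
This polynomial is nonzero and has degree less than $e$. So it does not vanish on all of $\mu_e$, and $F$ is not constant.

Now let $h<e$, and assume that $\Delta$ vanishes on $\mu_e\setminus\mu_h$. Then $\Delta$ is the product of $1+X^h+\dots+X^{e-h}$ and a polynomial of degree less than $h$. Thus its coefficients of index $0,\dots,e-1$ have period $h$. We have $h\geq3$ and $e\geq3h$, so $\xi^2\neq1$ and $h+2<e$. It follows that $\binom e1=\binom e{h+1}$ and $\binom e2=\binom e{h+2}$ in $\F_q$. Dividing, we get
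\[
\frac{e-1}{2}=\frac{e-h-1}{h+2},
\]
that is, $h(e+1)=0$ in $\F_q$. This is impossible.
\end{proof}

The next two lemmas use the auxiliary polynomial that Hanson and Petridis \cite{HP} introduced into Stepanov's method. If $c$ is an odd divisor of $q-1$, then $\sum_{a\in\mu_c}a^{j+1}$ equals $c$ if $j\equiv-1\pmod c$ and $0$ otherwise. Hence
\begin{equation}\label{eq:moments}
\frac1c\sum_{a\in\mu_c}a(X-a)^j=
\begin{cases}
0&\text{if }0\leq j\leq c-2,\\
\binom{j}{c-1}X^{j-c+1}+\text{terms of lower degree}&\text{if }j\geq c-1.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:stepanov}
Let $n$ be odd, let $q$ be an odd prime and let $c\mid\gcd(n,q-1)$. Let $B\subseteq\F_q\setminus\mu_c$, and assume that $(b-a)^n=(b-1)^n$ for all $a\in\mu_c$ and $b\in B$. Then $(c-1)|B|<n$.
\end{lemma}

\begin{proof}
We may assume $c>1$. Put $d=\gcd(n,q-1)$, so that $c\leq d\leq(q-1)/2$ and $(b-a)^d=(b-1)^d$ for $a\in\mu_c$ and $b\in B$. Let $D=d+c-2$ and
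\[
H(X)=\sum_{a\in\mu_c}a(X-a)^D.
\]
Since $D<q$, formula \eqref{eq:moments} shows that $H$ has degree exactly $d-1$. For $b\in B$ and $0\leq j\leq c-2$, the coefficient of $(X-b)^j$ in $H$ is
\[
\binom Dj\sum_{a\in\mu_c}a(b-a)^{D-j}=\binom Dj(b-1)^d\sum_{a\in\mu_c}a(b-a)^{c-2-j}=0,
\]
again by \eqref{eq:moments}. Hence $(c-1)|B|\leq d-1<n$.
\end{proof}

In the last lemma we meet a case of equality in the bound of Hanson and Petridis. Such cases were analysed in general by Kalmynin \cite{Kalmynin}; ours can be settled by comparing two coefficients.

\begin{lemma}\label{lem:critical}
Let $p\geq7$ be a prime with $p\equiv3\pmod4$, put $n=p(p-1)/2$, and let $q\equiv1\pmod p$ be prime. Assume that $(\omega-1)^{2n}$ and $(\omega+1)^n$ are both constant for $\omega\in\mu_p\setminus\{1\}\subset\F_q$. Then $q=p^2-p+1$.
\end{lemma}

\begin{proof}
Put $t=\gcd(2n,q-1)$, so that $2p\mid t$ and $t\leq p(p-1)$. By the first assumption, $(b-a)^t$ has the same value $\kappa\neq0$ for all distinct $a,b\in\mu_p$.

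First, let us assume that $t<q-1$. Then $t\leq(q-1)/2$, so $D=t+p-1$ is less than $q$. By \eqref{eq:moments} the polynomial
\[
H(X)=\frac1p\sum_{a\in\mu_p}a(X-a)^D-\kappa
\]
has degree $t$. For $b\in\mu_p$ and $0\leq j<D$, the coefficient of $(X-b)^j$ in $H+\kappa$ is
\[
h_j(b)=\binom Dj\frac{\kappa}{p}\sum_{a\in\mu_p\setminus\{b\}}a(b-a)^{p-1-j}.
\]
For $j\leq p-2$ we may include the term $a=b$, and \eqref{eq:moments} gives $h_0(b)=\kappa$ and $h_1(b)=\dots=h_{p-2}(b)=0$. So $(X^p-1)^{p-1}$ divides $H$. Therefore $t=p(p-1)$, and $H$ is a nonzero constant multiple of $(X^p-1)^{p-1}$.

We compute $h_{p+1}(1)/h_{p-1}(1)$ in two ways. The identities $\sum_{a\neq1}a=-1$ and $\sum_{a\neq1}a/(1-a)^2=-(p^2-1)/12$ hold for the complex $p$-th roots of unity, and hence by reduction in $\F_q$. They give
\[
\frac{h_{p+1}(1)}{h_{p-1}(1)}=\frac{t(t-1)}{p(p+1)}\cdot\frac{p^2-1}{12}=\frac{(p-1)^2(p^2-p-1)}{12}.
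\]
On the other hand, putting $X=1+Y$ in $(X^p-1)^{p-1}$, we see that this quotient is the coefficient of $Y^2$ in
\[
\left(1+\frac{p-1}{2}Y+\frac{(p-1)(p-2)}{6}Y^2+\cdots\right)^{p-1},
\]
which is $(p-1)^2(p-2)(3p+1)/24$. The two values differ by $(p-1)^2p(p-3)/24$. This is nonzero in $\F_q$ because $q>p>3$, a contradiction.

Hence $q-1$ divides $2n$, the quotient is odd, and $x^n=\leg xq$ in $\F_q$. Put $S(x)=\sum_{\omega\in\mu_p}\leg{x+\omega}{q}$. Since $\sum_{x\in\F_q}\leg{(x+\omega)(x+\omega')}{q}=-1$ for $\omega\neq\omega'$, we have $\sum_{x\in\F_q}S(x)^2=p(q-p)$. The function $S$ is constant on $\mu_p$, and $|S(1)|\geq p-2$ by the second assumption. Thus
\[
q>(p-2)^2>\frac{p(p-1)}3+1 .
\]
So the odd integer $2n/(q-1)$ is less than $3$, and $q=2n+1=p^2-p+1$.
\end{proof}

\section{Matching signs}\label{sec:signs}

Let $K$ be an abelian field of degree $n$ with Galois group $G$, and assume that $\OO_K=\Z[\alpha]$. For $\sigma\in G$ we write
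\[
d_\sigma=\sigma\alpha-\alpha\qquad\text{and}\qquad\nu(\sigma)=N_{K/\Q}(d_\sigma).
\]
Both are nonzero if $\sigma\neq1$. The first two lemmas hold whatever the parity of $n$.

\begin{lemma}\label{lem:ideal}
Let $\sigma\in G\setminus\{1\}$ and let $\qq$ be a prime of $K$ above $q$.
\begin{enumerate}
\item[(i)] The ideal $(d_\sigma)$ is generated by the elements $\sigma x-x$ with $x\in\OO_K$. It is stable under $G$, and it contains $d_{\sigma^k}$ for all $k$.
\item[(ii)] We have $\qq\mid d_\sigma$ if and only if $\sigma\in I_q$. If $\sigma\in I_q$ and $\theta_q(\sigma)\neq1$, then $v_\qq(d_\sigma)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x=g(\alpha)$ with $g\in\Z[X]$, then $\sigma x-x=g(\sigma\alpha)-g(\alpha)$ is divisible by $d_\sigma$. This proves the first claim. The elements $\sigma x-x$ are permuted by $G$, since $G$ is abelian. For $k\geq1$ we have
\begin{equation}\label{eq:telescope}
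d_{\sigma^k}=d_\sigma+\sigma d_\sigma+\dots+\sigma^{k-1}d_\sigma,
\end{equation}
which completes the proof of (i). The first part of (ii) is now the definition of $I_q$. If $\theta_q(\sigma)\neq1$ and $\pi\in\OO_K$ satisfies $v_\qq(\pi)=1$, then $\sigma\pi-\pi$ has valuation $1$ by (I3), and it is divisible by $d_\sigma$.
\end{proof}

Part (i) of the next lemma is the congruence used by Gras.

\begin{lemma}\label{lem:congruences}
Let $q$ be a prime and let $\sigma\in G\setminus\{1\}$.
\begin{enumerate}
\item[(i)] If $\sigma\in I_q$ and $\omega=\theta_q(\sigma)$, then for all $k\geq1$ we have
\[
\nu(\sigma^k)/\nu(\sigma)\equiv(1+\omega+\dots+\omega^{k-1})^n\pmod q.
\]
\item[(ii)] If $\sigma\notin I_q$ and $\tau\in I_q$, then $\nu(\sigma\tau)\equiv\nu(\sigma)\not\equiv0\pmod q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two elements of $\OO_K$ are congruent modulo every prime above $q$, then so are their images under any element of $G$. Their norms are therefore congruent modulo $q$. In case (i), it follows from \eqref{eq:telescope} and (I3) that the algebraic integer $d_{\sigma^k}/d_\sigma$ is congruent to $1+\omega+\dots+\omega^{k-1}\in\F_q$ modulo every $\qq\mid q$. In case (ii) we have $d_{\sigma\tau}-d_\sigma=\tau(\sigma\alpha)-\sigma\alpha\in\qq$ and $d_\sigma\notin\qq$ for every $\qq\mid q$. Taking norms proves both claims.
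\end{proof}

From here to the end of Section~\ref{sec:ramification} we assume that $n>3$ is odd. Let $k$ be prime to $n$ and let $\sigma\neq1$. Each of $\sigma$ and $\sigma^k$ is a power of the other, so $d_{\sigma^k}/d_\sigma$ is a unit by Lemma~\ref{lem:ideal}. We denote its norm by
\[
s_k(\sigma)=\nu(\sigma^k)/\nu(\sigma)\in\{1,-1\}.
\]
This sign depends only on $\sigma$ and on the class of $k$ modulo the order of $\sigma$.

\begin{lemma}\label{lem:matching}
Let $k$ and $l$ be prime to $n$.
\begin{enumerate}
\item[(i)] For $\sigma\neq1$ we have $s_{kl}(\sigma)=s_k(\sigma^l)s_l(\sigma)$ and $s_{-1}(\sigma)=-1$.
\item[(ii)] If $A\subseteq G$ is a product of inertia groups, then $s_k$ is constant on each nontrivial coset of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in (i) is clear. The second holds because $d_{\sigma^{-1}}=-\sigma^{-1}d_\sigma$ and $n$ is odd.

Let $q$ be ramified, $\sigma\notin I_q$ and $\tau\in I_q$. Then $\sigma^k\notin I_q$. Applying Lemma~\ref{lem:congruences}(ii) to the pairs $(\sigma,\tau)$ and $(\sigma^k,\tau^k)$, we get $s_k(\sigma\tau)\equiv s_k(\sigma)\pmod q$. The prime $q$ is odd by (I2), so the two signs are equal. Finally, any two elements of a nontrivial coset of $A$ are joined by a sequence of such steps, all of which stay outside $A$. This proves (ii).
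\end{proof}

\medskip
\noindent\textbf{Example.} Let $K$ be the compositum of $\Q(\zeta_7)^+$ and $\Q(\zeta_{11})^+$, which has degree $15$. Let $\sigma$ and $\tau$ generate $I_7$ and $I_{11}$, so that $\sigma^{11}=\sigma^{-1}$ and $\tau^{11}=\tau$. If $K$ were monogenic, then Lemma~\ref{lem:matching} would give
\[
-1=s_{11}(\sigma)=s_{11}(\sigma\tau)=s_{11}(\tau)=1.
\]

\section{Restricting the ramification}\label{sec:ramification}

We keep the notation of the previous section, and distinguish two cases according to whether some prime is totally ramified in $K$.

\begin{proposition}\label{prop:none}
Assume that no prime is totally ramified in $K$. Then there is a prime $p\equiv3\pmod4$ such that the Sylow $p$-subgroup of $G$ is not cyclic and, writing $n=p^rm$ with $p\nmid m$, we have $(p-1)(m-1)<p^r$.
\end{proposition}

\begin{proof}
\emph{Step 1: the signs are constant outside a proper subgroup.}
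By (I1) there is a minimal family of inertia groups that generates $G$, and by assumption it has at least two members. Let $A$ be one of them and let $A'$ be the product of the others. Then $G=AA'$, and neither of $A,A'$ contains the other. For $\sigma\in A\setminus A'$ and $\tau\in A'\setminus A$, Lemma~\ref{lem:matching}(ii) gives
\[
s_k(\sigma)=s_k(\sigma\tau)=s_k(\tau).
\]
Every element outside $A\cup A'$ is such a product $\sigma\tau$. Hence each $s_k$ is constant outside $A\cap A'$.

Let $C$ be minimal among the proper subgroups of $G$ outside which every $s_k$ is constant, and let $\chi(k)$ be the value of $s_k$ on $G\setminus C$. Let us call a prime $q$ \emph{large} if $I_q\not\subseteq C$. We claim that
\begin{equation}\label{eq:large}
C\subseteq I_q\qquad\text{for every large prime $q$.}
\end{equation}
Indeed, choose $\tau\in I_q\setminus C$. For $\sigma\in C\setminus I_q$ we have $s_k(\sigma)=s_k(\sigma\tau)=\chi(k)$. So every $s_k$ is constant outside $C\cap I_q$, and \eqref{eq:large} follows from the minimality of $C$.

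\smallskip
\emph{Step 2: the structure of $G/C$.}
Let $p$ be a prime dividing $[G:C]$, and choose $\sigma\notin C$ whose order is a power $p^a$ of $p$. Since $\chi(k)=s_k(\sigma)$, Lemma~\ref{lem:matching}(i) shows that $\chi$ is a character of $(\Z/n\Z)^*$ with values $\pm1$, that it factors through the cyclic group $(\Z/p^a\Z)^*$, and that $\chi(-1)=-1$. Therefore $\chi(k)=\leg kp$ and $p\equiv3\pmod4$. Different prime factors of $n$ give different characters, so $G/C$ is a $p$-group. Write $n=p^rm$ with $p\nmid m$, and put $c=|C|$. Then $m\mid c$.

By (I1) and \eqref{eq:large}, the group $G/C$ is generated by the proper subgroups $I_q/C$ with $q$ large. A cyclic $p$-group is not generated by proper subgroups. Hence $G/C$ is not cyclic, and neither is the Sylow $p$-subgroup of $G$.

\smallskip
\emph{Step 3: the choice of two primes.}
If $q$ is large, then $pm$ divides $|I_q|$. By (I3), every prime factor of $n$ then equals $q$ or divides $q-1$. So the only prime factor of $n$ that can be large is the greatest one. Let $W$ be its inertia group if it is large, and let $W=C$ otherwise. Then $W$ is a proper subgroup of $G$ which contains $C$, and which contains $I_\ell$ for every prime $\ell\mid n$.

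By (I1) there are primes $q$ with $I_q\not\subseteq W$. We fix one for which $I_q$ is maximal under inclusion. Then $q$ is large and $q\nmid n$. Since $I_q\neq G$, there is also a prime $q'$ with $I_{q'}\not\subseteq I_q$. This prime is large as well, and $I_q\not\subseteq I_{q'}$ by maximality.

\smallskip
\emph{Step 4: the bound for $m$.}
Let $\sigma$ be any generator of $I_q$ and let $\gamma\in C$. Neither $\sigma$ nor $\sigma\gamma$ lies in $W$. So if an inertia group $I_\ell$ contains one of them, then $\ell$ is large and $\ell\nmid n$. In that case $I_\ell$ contains both, by \eqref{eq:large}, and $\theta_\ell$ is injective. Lemma~\ref{lem:ideal}(ii) now shows that $(d_{\sigma\gamma})=(d_\sigma)$, so that $\nu(\sigma\gamma)=\pm\nu(\sigma)$. We have $\sigma\notin I_{q'}$ and $\gamma\in I_{q'}$, so Lemma~\ref{lem:congruences}(ii) at the odd prime $q'$ yields
\[
\nu(\sigma\gamma)=\nu(\sigma).
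\]
Since $\sigma\gamma$ is a power of $\sigma$, Lemma~\ref{lem:congruences}(i) turns this into
\[
(\theta_q(\sigma\gamma)-1)^n=(\theta_q(\sigma)-1)^n\qquad\text{in }\F_q.
\]
As $\theta_q(C)=\mu_c$, the function $(x-1)^n$ is constant on the coset $\theta_q(\sigma)\mu_c$.

Let $B$ be the union of these cosets, as $\sigma$ runs through the generators of $I_q$. The nontrivial cyclic $p$-group $I_q/C$ has at least $p-1$ generators, and each lifts to a generator of $I_q$. Thus $|B|\geq(p-1)c$ and $B\cap\mu_c=\emptyset$. For $a\in\mu_c$ and $b\in B$ we have $(b-a)^n=(b/a-1)^n=(b-1)^n$. By Lemma~\ref{lem:stepanov},
\[
(p-1)m(m-1)\leq(p-1)c(c-1)<n=p^rm. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:total}
Assume that some prime is totally ramified in $K$, and let $p$ be the smallest such prime. Then $K$ is cyclic, $p\equiv3\pmod 4$, and $n=p^r(p-1)/2$ for some $r\geq0$. If $r\leq1$, then $K=\Q(\zeta_{p^{r+1}})^+$.
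\end{proposition}

\begin{proof}
\emph{Step 1: the degree.}
This step applies to any totally ramified prime $p$. By (I2) and (I3), the group $G=I_p$ is cyclic and $n=p^re$, where $e\mid p-1$ and $\theta_p(G)=\mu_e$.

If $r=0$, then Lemma~\ref{lem:congruences}(i) with $k=2$ gives $(1+\omega)^{2n}=1$ for all $\omega\in\mu_n\setminus\{1\}$. So $p=2n+1$ by Lemma~\ref{lem:gras}. If $r\geq1$, take $\sigma$ of order $p$. Then $\theta_p(\sigma)=1$, so $k^n\equiv s_k(\sigma)=\pm1\pmod p$ for all $k\geq1$ prime to $n$. Such $k$ represent all of $\F_p^*$, and hence $p-1\mid2e$. Since $e$ is odd, we obtain $e=(p-1)/2$ and $p\equiv3\pmod4$ in both cases. By Euler's criterion, Lemma~\ref{lem:congruences}(i) now gives
\begin{equation}\label{eq:s2}
s_2(\sigma)=\leg{1+\theta_p(\sigma)}{p}\qquad\text{for all }\sigma\neq1.
\end{equation}

\smallskip
\emph{Step 2: no other prime is totally ramified.}
Suppose that $q>p$ is totally ramified. Then $q\nmid n$, so $q=2n+1$ by Step~1, and consequently $r\geq1$. Let $P$ be the subgroup of $G$ of order $p$. It is proper, because $n=p$ would force $n=3$. Since $\theta_p$ is trivial on $P$, formula \eqref{eq:s2} shows that $s_2$ is constant on the nontrivial cosets of $P$. By \eqref{eq:s2} for the prime $q$, the function $\leg{1+x}{q}$ is then constant on the nontrivial cosets of $\mu_p$ in $\mu_n\subset\F_q^*$. This contradicts Lemma~\ref{lem:legendre}.

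\smallskip
\emph{Step 3: $I_q$ is a $p$-group for every $q\neq p$.}
Write $\theta_p(I_q)=\mu_h$, and suppose that $h>1$. By \eqref{eq:s2} and Lemma~\ref{lem:matching}(ii), the function $F(x)=\leg{1+x}{p}$ is constant on $\theta_p(\sigma)\mu_h$ for every $\sigma\notin I_q$. Such $\sigma$ exist by Step~2. If $h=e$, then $F$ is constant on $\mu_e$. If $h<e$, then $F$ is constant on every nontrivial coset of $\mu_h$ in $\mu_e$. Both conclusions contradict Lemma~\ref{lem:legendre}, so $h=1$. In particular, if $r=0$, then $p$ is the only ramified prime.

\smallskip
\emph{Step 4: the case $r=1$.}
Here $p\geq7$, since $n>3$. Suppose that a prime $q\neq p$ ramifies. By Step~3 we have $|I_q|=p$. So $q\equiv1\pmod p$, and $\theta_q$ maps $I_q$ isomorphically onto $\mu_p\subset\F_q^*$. Let $\tau\in I_q\setminus\{1\}$ and $\omega=\theta_q(\tau)$. By Lemma~\ref{lem:congruences}(i),
\[
\left(\frac{\omega^k-1}{\omega-1}\right)^n=s_k(\tau)=\pm1\qquad\text{in }\F_q
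\]
for all $k\geq1$ prime to $n$. Hence $(\omega-1)^{2n}$ is constant on $\mu_p\setminus\{1\}$. So is $(\omega+1)^n$, because $s_2(\tau)=\leg2p$ by \eqref{eq:s2}. Lemma~\ref{lem:critical} gives $q=p^2-p+1$. In particular, $p$ and $q$ are the only ramified primes.

Let $\pp$ be the prime above $p$ and let $\sigma$ generate $G$. Then $\sigma\notin I_q$ and $\theta_p(\sigma)\neq1$, so Lemma~\ref{lem:ideal}(ii) gives
\[
(d_\sigma)=\pp\qquad\text{and}\qquad(d_\tau)=\pp^v\prod_{\qq\mid q}\qq
\]
for some $v\geq1$. Thus $d_\tau/d_\sigma^v$ is a unit of $K_\pp$ with norm $\pm q^{n/p}$. By (I2), the norms of the units of $K_\pp$ form the unique open subgroup of index $p(p-1)/2$ in $\Z_p^*$, which is $\pm(1+p^2\Z_p)$. However,
\[
q^{n/p}\equiv(1-p)^{(p-1)/2}\equiv1-\frac{p(p-1)}2\not\equiv\pm1\pmod{p^2}.
\]
This contradiction shows that $p$ is the only ramified prime also when $r=1$.

For $r\leq1$, the Kronecker--Weber theorem now places $K$ in a cyclotomic field of $p$-power conductor. Such a field is cyclic, so $K$ is determined by its degree, and $K=\Q(\zeta_{p^{r+1}})^+$.
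\end{proof}

Propositions~\ref{prop:none} and~\ref{prop:total} together prove Theorem~\ref{th:structure}. In both cases of that theorem the degree has the form \eqref{eq:exceptional}. Since real cyclotomic fields are monogenic, Theorem~\ref{th:main} follows.

It remains to count the exceptional integers. In \eqref{eq:exceptional} we have $m\leq2p^{r-1}$. The number of exceptional $n\leq x$ that belong to a given $p$ is therefore at most
\[
\sum_{r\geq2}\min\{2p^{r-1},x/p^r\}\ll\min\{(x/p)^{1/2},x/p^2\}.
\]
Summing the first bound over $p\leq x^{1/3}$ and the second over $p>x^{1/3}$, we get $O(x^{2/3})$.

\section{Application: Imaginary fields}\label{sec:imaginary}

In this section we prove Theorem~\ref{th:imaginary}. Let $n>3$ be odd and not exceptional, and let $K\subset\C$ be an imaginary abelian field of degree $2n$. Then $K=K^+E$, where $K^+$ is the maximal real subfield and $E$ is imaginary quadratic. Assume that $\OO_K=\Z[\alpha]$.

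We begin with a dichotomy of the kind found in \cite{Robertson,Ranieri}. We obtain it from Ungar's theorem \cite{Ungar}: any $2n$ points in the plane that are not all collinear determine at least $2n$ directions.

\begin{lemma}\label{lem:line}
Either $K=\Q(\zeta_N)$ with $N$ a power of a prime $p\equiv3\pmod4$, or $\alpha+\bar\alpha\in\Z$.
\end{lemma}

\begin{proof}
Let $w$ be the number of roots of unity in $K$, and let $\delta$ be the difference of two distinct conjugates of $\alpha$. By Lemma~\ref{lem:ideal}(i), the ideal $(\delta)$ is stable under complex conjugation. So $\delta/\bar\delta$ is a unit all of whose conjugates have absolute value $1$, and by Kronecker's theorem it is a root of unity. The direction of $\delta$ is determined by $\delta/\bar\delta$. Hence the $2n$ conjugates of $\alpha$ determine at most $w$ directions.

If they are not collinear, then $w\geq2n\geq10$. Since $w$ is even and $\varphi(w)$ divides $2n$, we must have $w=2p^s$ for a prime $p\equiv3\pmod4$. The degree $[K:\Q(\zeta_w)]=2n/\varphi(w)$ is odd and at most $2p/(p-1)\leq3$. It can equal $3$ only if $p=3$ and $n=3^s$, in which case $n$ is exceptional. Hence $K=\Q(\zeta_{p^s})$.

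If the conjugates are collinear, then they lie on the vertical line through $\alpha$ and $\bar\alpha$. All conjugates of $\alpha+\bar\alpha$ are then equal, so $\alpha+\bar\alpha\in\Z$.
\end{proof}

Let us now assume that $a=\alpha+\bar\alpha$ is a rational integer, and put $\beta=\alpha\bar\alpha$. Since $\alpha^2=a\alpha-\beta$, we have $\OO_K=\Z[\beta]+\Z[\beta]\alpha$. Taking real elements gives $\OO_{K^+}=\Z[\beta]$. By Theorem~\ref{th:main} we get $K^+=\Q(\zeta_N)^+$, where $N$ is a power of a prime $p\equiv3\pmod4$.

To determine $E$, let $\iota$ be complex conjugation and choose $\sigma\neq1$ in $\Gal(K/E)$. By Lemma~\ref{lem:ideal}(i), the element $d_\iota=a-2\alpha$ divides
\[
d_\iota-\sigma d_\iota=2d_\sigma.
\]
Let $\qq$ lie above a prime $q\neq p$. Since $q$ is unramified in $K^+$, we have $I_q\subseteq\{1,\iota\}$, and so $\qq\nmid d_\sigma$. For the same reason $\OO_K\otimes\Z_q=\OO_{K^+}\otimes\OO_E\otimes\Z_q$. Hence Lemma~\ref{lem:ideal}(i) gives $v_\qq(d_\iota)=v_\qq(\sqrt{D_E})$, where $D_E$ is the discriminant of $E$. It follows that $v_\qq(D_E)\leq v_\qq(4)$ for all such $\qq$, and therefore $D_E\mid4p$. As $p\equiv3\pmod4$, the only negative fundamental discriminants dividing $4p$ are $-p$ and $-4$. They give $K=\Q(\zeta_N)$ and $K=\Q(i,\zeta_N+\zeta_N^{-1})$ respectively.

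Conversely, $\Q(\zeta_N)$ is monogenic. For the second field (compare \cite{SN}) we take $\alpha=i(\zeta_N+\zeta_N^{-1})$. Then $-\alpha^2-2=\zeta_N^2+\zeta_N^{-2}$ generates $\OO_{K^+}$, and $\zeta_N+\zeta_N^{-1}$ is a unit of this ring. Thus $\Z[\alpha]=\OO_{K^+}[i]$. This is $\OO_K$, because the discriminants of $K^+$ and $\Q(i)$ are coprime. Theorem~\ref{th:imaginary} is proved.

\end{document}
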